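\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gh}{\hat\gamma}
\newcommand{\ah}{\hat a}
\newcommand{\ph}{\hat p}
\newcommand{\kh}{\hat\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cell}{\mathcal{C}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{The complete hypergeometric class of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the exact parameter range of the hypergeometric L\'evy processes, and give the L\'evy density and Wiener--Hopf factorisation throughout it. The range is larger than those found by Kuznetsov and Pardo, by Kyprianou, Pardo and Watson, and by Horton and Kyprianou. It contains processes whose zeros and poles do not interlace, and it cannot be described by polynomial inequalities. We also give a necessary and sufficient condition when the indices $\gamma$ and $\gh$ are arbitrary non-integers.

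\smallskip\noindent
\textit{Keywords and phrases:} hypergeometric L\'evy processes, Wiener--Hopf factorisation, meromorphic L\'evy processes.
\textit{MSC:} 60G51, 33C05.
\end{abstract}

\section{Introduction}

Many first passage problems for a L\'evy process reduce to its Wiener--Hopf factorisation, and the few families for which this is explicit have therefore been much used. The hypergeometric processes \cite{KKPvS,KP} are one such family. They owe their prominence to the Lamperti transform, which links them to killed, conditioned and censored stable processes. The range of their four parameters has been enlarged twice, in \cite{KPW} and \cite{HK}. Here we find its full extent.

\medskip\noindent
We begin with what is known. Given real $(\beta,\gamma,\hat\beta,\gh)$, put
\[ a=1-\beta,\quad \ah=\hat\beta,\quad p=a+\gamma,\quad \ph=\ah+\gh,\quad \eta=p+\ph, \]
and consider the meromorphic function
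\[ \psi(z)=-\frac{\Gamma(p-z)}{\Gamma(a-z)}\,\frac{\Gamma(\ph+z)}{\Gamma(\ah+z)}. \]
We call $\psi$ a \emph{Laplace exponent} if some L\'evy process $\xi$, possibly killed, satisfies $\mathbb{E}[e^{z\xi_t}]=e^{t\psi(z)}$ for $z\in\iu\R$ and $t\ge0$. In that case
\[ \psi(z)=-\kappa(-z)\kh(z),\qquad z\in\iu\R, \]
where the \emph{Wiener--Hopf factors} $\kappa$ and $\kh$ are the Bernstein functions of the ascending and descending ladder heights; see \cite[Chapter 6]{Kyp}. Passing from $\xi$ to its dual $-\xi$ exchanges $(a,\gamma)$ with $(\ah,\gh)$.

Let $\gamma,\gh\in(0,1)$. Kuznetsov and Pardo \cite{KP} showed that $\psi$ is a Laplace exponent when $a,\ah\ge0$. Kyprianou, Pardo and Watson \cite{KPW} added the extended class, in which $a,\ah\in[-1,0]$ and $\eta\ge\gamma\vee\gh$. The widest range of which we are aware is due to Horton and Kyprianou \cite{HK}, who added the sets
\begin{equation}\label{e:HK}
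 \{a,\ \ah+m\in[0,1],\ \ 1+\gh\le\eta+m\le1+\gamma\},\qquad m\ge1,
\end{equation}
and their duals.

In all of these cases the zeros and poles of $\psi$ interlace on each side of the origin, and the L\'evy density is completely monotone on each half-line. Existence comes from Vigon's theory of philanthropy \cite{Vig}, and the processes are meromorphic in the sense of \cite{KKP}. The double hypergeometric class \cite{KPV} also rests on interlacing. One might suppose that interlacing is necessary, so that the list above is essentially complete. This is false. For instance,
\[ \psi(z)=\frac{2z(z-1)}{2z-1}\tan\pi z, \]
which has a double pole, is a Laplace exponent. We therefore work directly with the sign of the would-be L\'evy density. A related positivity problem, for moments of gamma type, is studied in \cite{KSW}.

\medskip\noindent
Section~\ref{s:main} contains the classification for $\gamma,\gh\in(0,1)$. In Section~\ref{s:ex} we give two examples, the second of which shows that the boundary of the class is not algebraic. Section~\ref{s:other} removes the restriction of $\gamma$ and $\gh$ to the unit interval.

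\section{The complete hypergeometric class}\label{s:main}

We first define the parameter sets. With $j$ running over $0,1,2,\dots$, let
\[ Z=\{a+j\},\quad \hat Z=\{-\ah-j\},\quad P=\{p+j\},\quad \hat P=\{-\ph-j\}. \]
We call the points of $Z$ and $\hat Z$ \emph{formal zeros}, and those of $P$ and $\hat P$ \emph{formal poles}. They are the zeros and poles of $\psi$, except where one of each kind coincide and cancel.

For integers $n,m\ge0$, write $\mu=\eta+n+m$ and define the \emph{cell}
\begin{multline*}
 \Cell_{n,m}=\bigl\{\gamma,\gh\in(0,1);\ (a+n)(\ah+m)\ge0;\ \mu\ge\gamma\vee\gh;\\
 \mu\le1+\gh\text{ if }n\ge1;\ \ \mu\le1+\gamma\text{ if }m\ge1\bigr\}.
\end{multline*}
The product condition says that the origin lies between $a+n$ and $-\ah-m$. The conditions on $\mu$ say that no formal pole lies strictly between these two points. Duality maps $\Cell_{n,m}$ to $\Cell_{m,n}$, so in the theorem we may assume that $\gamma\le\gh$.

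Next, let
\[ c_i=\frac{\sin\pi\gamma}{\pi}\,\frac{\Gamma(1+\gamma+i)\Gamma(\eta+i)}{i!\,\Gamma(\eta-\gh+i)}, \]
and define $\hat c_i$ by exchanging $\gamma$ and $\gh$. On $\Cell_{n,m}$, put
\begin{equation}\label{e:f}
 f(x)=\begin{cases}
 \displaystyle\sum_{i\ge n}c_ie^{-(p+i)x}-\sum_{0\le i<m}\hat c_ie^{(\ph+i)x},&x>0,\\[3ex]
 \displaystyle\sum_{i\ge m}\hat c_ie^{(\ph+i)x}-\sum_{0\le i<n}c_ie^{-(p+i)x},&x<0.
 \end{cases}
\end{equation}
When $\eta$ is a non-positive integer this is read as a limit, made explicit in \eqref{e:D} below. The function $e^{px}f(x)$ depends only on $(\gamma,\gh,\mu,n,m)$.

\begin{theorem}\label{t:main}
Let $\beta,\hat\beta\in\R$ and $0<\gamma\le\gh<1$. Then $\psi$ is a Laplace exponent if and only if the parameters lie in a cell $\Cell_{n,m}$ and
\[ m=0\qquad\text{or}\qquad\gamma\ge\gamma_*. \]
The threshold $\gamma_*=\gamma_*(\gh,\mu,n,m)$ equals $\gh$ if $\mu\in\{\gh,1+\gh\}$. If $\gh<\mu<1+\gh$, it is the unique $\gamma\in((\mu-1)^+,\gh)$ for which the equations $f(x)=f'(x)=0$ have a solution $x>0$.

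The process has L\'evy density $f$ and killing rate $-\psi(0)$. Its Wiener--Hopf factors are
\begin{align*}
 \kappa(\lambda)&=(\zeta+\lambda)\frac{\Gamma(p+n+\lambda)}{\Gamma(a+n+1+\lambda)}\prod_{j=0}^{m-1}\frac{\lambda-\ah-j}{\lambda-\ph-j},\\
 \kh(\lambda)&=(\hat\zeta+\lambda)\frac{\Gamma(\ph+m+\lambda)}{\Gamma(\ah+m+1+\lambda)}\prod_{j=0}^{n-1}\frac{\lambda-a-j}{\lambda-p-j},
\end{align*}
where $\zeta=(a+n)\vee(-\ah-m)$ and $\hat\zeta=(\ah+m)\vee(-a-n)$. It has no Gaussian part. Its paths have bounded variation exactly when $\gamma+\gh<1$, and then the drift is zero.

If $(n,m)\ne(0,0)$ and $\gh<\mu<1+\gamma$, then $f$ fails to be completely monotone on at least one half-line.
\end{theorem}

\begin{rem}
The classes of \cite{KP} and \cite{KPW} together make up $\Cell_{0,0}$. For $\gamma\le\gh$ and $n\ge1$, the result of \cite{HK} covers the part of $\Cell_{n,0}$ in which $\mu\ge1+\gamma$. The theorem gives the whole of this cell, together with part of every cell with $m\ge1$. When $\gamma=\gh$, every point of every cell gives a L\'evy process, whereas \eqref{e:HK} then contains only parameters for which zeros and poles cancel.
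\end{rem}

The proof occupies the rest of the section.

\subsection{The L\'evy density and the factorisation}

The first two lemmas are stated in the generality needed for Section~\ref{s:other}. In both, $\gamma,\gh\in\R\setminus\Z$ and $\eps=\pm1$.

Suppose that $0$ is not a pole of $\psi$. We call the interval between the nearest poles on either side of $0$ the \emph{gap}. As in the meromorphic theory \cite{KKP}, the candidate for the density is
\begin{equation}\label{e:res}
 f(x)=-\sgn(x)\sum_{\rho\,:\,\rho x>0}\ \Res_{s=\rho}\,\psi(s)e^{-sx},
\end{equation}
where $\rho$ runs over the poles. At simple poles, the reflection formula gives $\Res_{p+i}\psi=-c_i$ and $\Res_{-\ph-i}\psi=\hat c_i$. In a cell, any formal pole at $0$ is cancelled, and \eqref{e:res} agrees with \eqref{e:f}. By Stirling's formula,
\begin{equation}\label{e:ci}
 c_i\sim\frac{\sin\pi\gamma}{\pi}\,i^{\gamma+\gh},\qquad
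 \hat c_i\sim\frac{\sin\pi\gh}{\pi}\,i^{\gamma+\gh}.
\end{equation}

\begin{lem}\label{l:LK}
Suppose that $\gamma+\gh<2$ and that $0$ is not a pole. Then $\eps\psi$ is a Laplace exponent if and only if $\eps\psi(0)\le0$ and $\eps f\ge0$. In that case the L\'evy density is $\eps f$ and there is no Gaussian part. Moreover, the gap contains exactly two zeros of $\psi$, counted with multiplicity, and $0$ lies between them.
\end{lem}

\begin{proof}
The reflection and Stirling formulas give $\psi(s)=O(|s|^{\gamma+\gh})$ on large circles which keep a fixed distance from the poles. Let $\RE z$ lie in the gap. Integrating $z^2\psi(s)/(s^2(s-z))$ over these circles yields
\[ \psi(z)-\psi(0)-z\psi'(0)=-\sum_\rho\Res_{s=\rho}\frac{z^2\psi(s)}{s^2(s-z)}. \]
Near a positive pole, $z^2/(s^2(s-z))=\int_0^\infty(e^{zx}-1-zx)e^{-sx}\,\dd x$. Near a negative pole it equals minus the same integral over $(-\infty,0)$. By \eqref{e:ci} we may exchange sum and integral, and so
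\[ \psi(z)=\psi(0)+z\psi'(0)+\int_\R(e^{zx}-1-zx)f(x)\,\dd x,\qquad\int_\R x^2|f(x)|\,\dd x<\infty. \]
This proves sufficiency. Conversely, suppose that $\eps\psi$ is a Laplace exponent, with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. Then $\eps\psi(0)\le0$. As $\psi$ is smooth at $0$, the function $u\mapsto\eps\psi''(\iu u)$ is the Fourier transform of $\sigma^2\delta_0+x^2\Pi(\dd x)$. Hence $\sigma=0$ and $\Pi(\dd x)=\eps f(x)\,\dd x$.

Finally, the representation shows that $\eps\psi$ is strictly convex on the gap, so it tends to $+\infty$ at both ends. The claim about the zeros follows.
\end{proof}

To identify the factors we use a version of the classical Liouville argument; compare \cite{Kuz,DSTW}. It does not require us to know in advance that they are Bernstein functions.

\begin{lem}\label{l:WH}
Let $\eps\psi(z)=-\kappa(-z)\kh(z)$ be a Laplace exponent. Suppose that $\kappa$ and $\kh$ are positive on $(0,\infty)$, and that on $\{\RE\lambda\ge0\}$ they are analytic, have no zero other than possibly a simple one at $0$, and are asymptotic at infinity to multiples of $\lambda^\nu$ and $\lambda^{\hat\nu}$. Then $\kappa$ and $\kh$ are the Wiener--Hopf factors, up to constant multiples. In particular, $\nu,\hat\nu\in[0,1]$.
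\end{lem}

\begin{proof}
Let $\kappa_0$ and $\kh_0$ be the Wiener--Hopf factors. They are continuous with non-negative real part on the closed right half-plane, and analytic and zero-free in its interior. They do not vanish on $\iu\R\setminus\{0\}$, because $\psi$ does not. Define
\[ F(z)=\frac{\kappa_0(-z)}{\kappa(-z)}\quad(\RE z\le0),\qquad F(z)=\frac{\kh(z)}{\kh_0(z)}\quad(\RE z\ge0). \]
By Morera's theorem, $F$ is analytic and zero-free on $\mathbb{C}\setminus\{0\}$. Thus $F(z)=z^Ne^{G(z)}$, with $N\in\Z$ and $G$ analytic there. Each of the four factors has bounded argument on the half-plane. So $\IM G$ is a bounded harmonic function on the punctured plane, and $G$ is constant.

Since $F$ is positive on both real half-lines, $N$ is even. On $(0,1)$, both $\kappa_0(\lambda)$ and $\kappa(\lambda)$ lie between positive multiples of $\lambda$ and of $1$, so $|N|\le1$. Therefore $F$ is constant.
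\end{proof}

\subsection{The sign of the density}

We now study $f$ on $(0,\infty)$ when $\gamma,\gh\in(0,1)$, without assuming that $\gamma\le\gh$. Translating $\psi$ only multiplies \eqref{e:f} by an exponential, so we may impose or ignore the product condition in the definition of $\Cell_{n,m}$ as convenient. The main case, assumed throughout this subsection, is
\begin{equation}\label{e:open}
 m\ge1,\qquad\gamma\vee\gh<\mu<1+(\gamma\wedge\gh).
\end{equation}
Put
\[ r=p+n,\qquad r'=1-\ph-m,\qquad\delta=r'-r=1-\mu\in(-1,1), \]
and let $I$ be the closed interval with endpoints $r$ and $r'$. Condition \eqref{e:open} says that
\begin{equation}\label{e:I}
 I\subset(a+n,\,a+n+1)\cap(-\ah-m,\,1-\ah-m).
\end{equation}
By the reflection formula,
\[ \psi(s)=\frac{\pi^2h(s)}{\sin\pi(r-s)\sin\pi(r'-s)},\quad
 h(s)=\frac{(-1)^{n+m+1}}{\Gamma(a-s)\Gamma(\ah+s)\Gamma(1-p+s)\Gamma(1-\ph-s)}. \]
The function $h$ is entire, and $h(r'+j)=0$ for integers $j\ge m$. If $s\in I+j$ with $0\le j<m$, the four gamma functions have signs $(-1)^{n+j+1}$, $(-1)^{m-j}$, $+$ and $+$, so $h(s)>0$. We also have
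\begin{equation}\label{e:rec}
\begin{gathered}
 A(s+1)h(s+1)=B(s)h(s),\\
 A(s)=(s-p)(s+\ah-1),\qquad B(s)=(s+1-a)(s+\ph).
\end{gathered}
\end{equation}

Grouping the poles in pairs gives $f=\sum_{j\ge0}D_j$ on $(0,\infty)$, where
\begin{equation}\label{e:D}
 D_j(x)=\frac{\pi}{\sin\pi\delta}\Bigl[h(r+j)e^{-(r+j)x}-h(r'+j)e^{-(r'+j)x}\Bigr].
\end{equation}
When $\delta=0$, this and later formulas are read as limits; thus $D_j(x)=(xh-h')(r+j)\,e^{-(r+j)x}$. In particular, $f(x)$ is continuous in the parameters, up to the boundary of \eqref{e:open}.

For $j\ge m$ we have $D_j(x)=c_{n+j}e^{-(r+j)x}>0$. For $j<m$,
\[ D_j(x)=h(r'+j)e^{-(r'+j)x}\,\frac{\pi(e^{\delta(x-x_j)}-1)}{\sin\pi\delta},\qquad
 x_j=\frac1\delta\log\frac{h(r'+j)}{h(r+j)}, \]
and this has the sign of $x-x_j$. The number $x_j$ is the mean slope of $\log h$ over $I+j$. Now
\[ \frac{h(s+1)}{h(s)}=\Bigl(1+\frac{\gamma}{s+1-p}\Bigr)\Bigl(1+\frac{\gh}{s+\ah}\Bigr), \]
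and both factors are positive and decreasing on $(p-1,-\ph)$, which contains $I+j$ for $0\le j\le m-2$. Hence
\begin{equation}\label{e:xj}
 x_0>x_1>\dots>x_{m-1}.
\end{equation}
So for each $x>0$ there is a $J$ such that $D_j(x)<0$ for $j<J$ and $D_j(x)\ge0$ for $j\ge J$. This single change of sign allows a comparison of the kind familiar from total positivity \cite{Kar}.

\begin{lem}\label{l:mono}
Fix $p,\ph,\gh,n,m$. Let $\gamma<\tilde\gamma$ both satisfy \eqref{e:open}, and let $f$ and $\tilde f$ be the corresponding functions. If $x>0$ and $f(x)\ge0$, then $\tilde f(x)>0$.
\end{lem}

\begin{proof}
Let $\tilde a=p-\tilde\gamma<a$. Passing to $\tilde\gamma$ multiplies $h$ by $R(s)=\Gamma(a-s)/\Gamma(\tilde a-s)$. Take $s\in I+j$ with $j\ge0$. By \eqref{e:I}, both $a-s$ and $\tilde a-s$ lie in $(-n-j-1,-n-j)$, where $\Gamma$ has constant sign and the digamma function $\Psi$ is increasing. Therefore
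\[ R(s)>0,\qquad\frac{R'(s)}{R(s)}=\Psi(\tilde a-s)-\Psi(a-s)<0,\qquad\frac{R(s+1)}{R(s)}=\frac{s+1-\tilde a}{s+1-a}>1. \]
By the second of these,
\[ \tilde D_j(x)-R(r+j)D_j(x)=h(r'+j)e^{-(r'+j)x}\,\frac{\pi\,[R(r+j)-R(r'+j)]}{\sin\pi\delta} \]
is positive for $j<m$; it is zero for $j\ge m$. By the third, $R(r+j)$ increases with $j$. Hence
\[ \tilde f(x)>\sum_{j\ge0}R(r+j)D_j(x)\ge R(r+J)f(x)\ge0.\qedhere \]
\end{proof}

To start the comparison we need one value of $\gamma$ for which $f$ is positive.

\begin{lem}\label{l:equal}
If $\gamma=\gh$ and \eqref{e:open} holds, then $f>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
We may suppose that the parameters lie in $\Cell_{n,m}$. Then \eqref{e:I} gives $r,r'\in(0,1)$ and $a,\ah<1$. Put
\[ \psi_0(z)=-\frac{\Gamma(1-\ah-z)}{\Gamma(1-\ph-z)}\,\frac{\Gamma(1-a+z)}{\Gamma(1-p+z)}. \]
Since $1-\ph>0$ and $1-p>0$, this belongs to the class of \cite{KP}. Its density $f_0$ is given by \eqref{e:f} with $n=m=0$, and is strictly positive. By reflection,
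\[ \psi(z)=-\psi_0(z)\,\frac{\sin\pi(z-a-n)\sin\pi(z+\ah+m)}{\sin\pi(r-z)\sin\pi(r'-z)}. \]
Here $a+n=r-\gamma$ and $\ah+m=1-r'-\gamma$. The product-to-sum formula then shows that the numerator equals
\[ \sin\pi\gamma\,\sin\pi(\mu-\gamma)-\sin\pi(r-z)\sin\pi(r'-z). \]
Applying reflection once more, and writing $(x)_n$ for the rising factorial, we obtain
\[ \psi(z)=\psi_0(z)+\frac{\sin\pi\gamma\,\sin\pi(\mu-\gamma)}{\pi^2}\cdot
 \frac{\Gamma(1-a+z)\Gamma(1-\ah-z)\Gamma(r-z)\Gamma(1-r'+z)}{(1-r+z)_n\,(r'-z)_m}. \]
The constant is positive. The last fraction is a product of functions $\Gamma(c\pm z)$ and $1/(c\pm z)$ with $c>0$. Each of these is the two-sided Laplace transform of a finite positive measure, and hence so is their product. Differentiating twice and comparing Fourier transforms, as in Lemma~\ref{l:LK}, gives $f\ge f_0>0$.
\end{proof}

The next lemma reduces positivity to a test at a single point. Let
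\[ \omega(x)=\sum_{j=0}^{m-1}h(r'+j)e^{-(r'+j)x}>0. \]

\begin{lem}\label{l:uni}
Under \eqref{e:open}, the function $f/\omega$ has exactly one critical point in $(0,\infty)$, and this is its global minimum.
\end{lem}

\begin{proof}
We use the variable $w=e^{-x}\in(0,1)$. Put $\theta=w\,\dd/\dd w$ and
\[ L=A(\theta)-wB(\theta),\qquad H_s=\sum_{j\ge0}h(s+j)w^{s+j}. \]
Then $\omega=H_{r'}$ and $f=\pi(H_r-H_{r'})/\sin\pi\delta$. By \eqref{e:rec}, the series for $LH_s$ telescopes to $A(s)h(s)w^s$. Let
\[ W=\omega\,\theta f-f\,\theta\omega,\qquad Q=w^{\ah-p-1}(1-w)^{2+\gamma+\gh}. \]
The leading terms of $L$ are $(1-w)\theta^2-[p+1-\ah+(1-a+\ph)w]\theta$, and so
\[ \frac{1-w}{Q}\,\theta(QW)=\omega Lf-fL\omega=w^{r+r'}\sum_{j\ge0}d_jw^j, \]
where
\[ d_j=\frac{\pi}{\sin\pi\delta}\bigl[A(r)h(r)h(r'+j)-A(r')h(r')h(r+j)\bigr]. \]

Suppose that $\delta\ne0$, so that $A(r')\neq0$. For a constant $C$ not depending on $j$,
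\[ -\frac{d_j}{A(r')h(r')}=\begin{cases}
 h(r'+j)\Bigl(\dfrac{\pi e^{-\delta x_j}}{\sin\pi\delta}-C\Bigr),&j<m,\\[1.5ex]
 c_{n+j}>0,&j\ge m.\end{cases} \]
By \eqref{e:xj}, the bracket increases with $j$. So $(d_j)$ changes sign at most once, and this remains true in the limit $\delta=0$. After division by a suitable power of $w$, the series $\sum d_jw^j$ is therefore monotone. Hence $QW$ has at most one turning point.

As $w\downarrow0$,
\[ W\sim-\frac{\pi\delta}{\sin\pi\delta}\,h(r)h(r')w^{r+r'}<0. \]
As $w\uparrow1$, we have $f/\omega\to\infty$ by \eqref{e:ci}, so $W$ is positive at points arbitrarily close to $1$. It follows that $W=\omega^2\theta(f/\omega)$ has exactly one zero, at which it passes from negative to positive.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\emph{The parameters must lie in a cell.}
Suppose that $\psi$ is a Laplace exponent. By Lemma~\ref{l:LK}, there is a closed interval $K\ni0$, free of poles, whose endpoints are the two zeros in the gap. Any formal pole in $K$ is cancelled, and so is also a formal zero.

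List the formal zeros in $K$ in increasing order, with multiplicity, and choose two consecutive ones which enclose $0$. No formal pole lies strictly between them. Any two points of $Z$ are separated by a point of $P$, and likewise for $\hat Z$ and $\hat P$. So the chosen points are $a+n$ and $-\ah-m$ for some $n$ and $m$, and the parameters lie in $\Cell_{n,m}$.

\medskip\noindent
\emph{The factorisation.}
In $\Cell_{n,m}$ we have $(\zeta-z)(\hat\zeta+z)=(a+n-z)(\ah+m+z)$. With $\Gamma(x+1)=x\Gamma(x)$, this shows that the stated functions satisfy $\psi(z)=-\kappa(-z)\kh(z)$.

The poles of $\kappa(-z)$ lie in $[\zeta,\infty)$. A pole at $\zeta$ is simple and is cancelled by the first factor. All zeros other than $\zeta$ lie in $(\zeta,\infty)$. The same holds for $\kh$, with $\hat\zeta$ in place of $\zeta$. Thus $\kappa$ and $\kh$ meet the conditions of Lemma~\ref{l:WH}, and $\psi(0)=-\kappa(0)\kh(0)\le0$. By Lemma~\ref{l:LK}, it remains to decide when $f\ge0$.

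\medskip\noindent
\emph{We have $f\ge0$ on $(0,\infty)$ if $m=0$ or $\gamma\ge\gh$.}
If $m=0$, then $c_i\ge0$ for all $i\ge n$. Now let $m\ge1$ and $\gamma\ge\gh$. For $\gamma<\mu<1+\gh$, the claim follows from Lemmas~\ref{l:equal} and~\ref{l:mono}, and it extends to the endpoints by continuity.

This leaves $1+\gh<\mu\le1+\gamma$, which forces $n=0$ and is the case \eqref{e:HK}. With $l=1-m+i$, both $\eta+i$ and $\eta-\gh+i$ lie in $(l,l+1)$, while $\eta-\gamma+i\in(l-1,l]$. So $c_i>0$ for all $i$, and $\hat c_i\le0$ for $i<m$, as required.

From now on let $\gamma\le\gh$. By duality, what we have just proved shows that $f\ge0$ on $(-\infty,0)$. It also settles the cases $m=0$ and $\gamma=\gh$. We are left with $m\ge1$ and $\gamma<\gh$, for which $\gh\le\mu\le1+\gamma$.

\medskip\noindent
\emph{The threshold.}
If $\mu=\gh$, then $\delta>0$, $h(r)=0$ and $h(r')>0$. By \eqref{e:D}, $f(x)<0$ for large $x$. This agrees with the value $\gamma_*=\gh$.

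Now fix $\gh<\mu<1+\gh$, together with $p$ and $\ph$, and let $\gamma$ vary over $((\mu-1)^+,\gh]$, where \eqref{e:open} holds. The set of $\gamma$ for which $f\ge0$ on $(0,\infty)$ is relatively closed. By Lemmas~\ref{l:mono} and~\ref{l:equal}, it is an interval with right endpoint $\gh$.

At $\gamma=(\mu-1)^+$ we have $a+n=\min I$, so $h$ vanishes at $\min I+j$ for every $j\ge0$. Then $f(x)\sim-Ce^{-x\max I}$ as $x\to\infty$, where $C=\pi h(\max I)/|\sin\pi\delta|>0$ if $\delta\ne0$, and $C=h'(r)>0$ if $\delta=0$. This excludes the case $\mu=1+\gamma$. By continuity, it also shows that the interval has the form $[\gamma_*,\gh]$ with $\gamma_*>(\mu-1)^+$.

Strict positivity of $f$ on $(0,\infty)$ is an open condition on $\gamma$. Indeed, $f(x)>0$ for $x>x_0$, the point $x_0$ is continuous in $\gamma$, and $f(x)\to\infty$ as $x\downarrow0$, locally uniformly in $\gamma$. So at $\gamma_*$ the non-negative function $f$ has a zero, which must be a multiple zero. By Lemma~\ref{l:equal}, $\gamma_*<\gh$.

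Conversely, suppose that $f(x)=f'(x)=0$ for some $\gamma$ and some $x>0$. By Lemma~\ref{l:uni}, $f\ge0$, so $\gamma\ge\gamma_*$. Lemma~\ref{l:mono} excludes $\gamma>\gamma_*$.

\medskip\noindent
\emph{The remaining claims.}
By \eqref{e:ci}, $f(x)$ is of exact order $|x|^{-1-\gamma-\gh}$ at $0$, which decides the variation. When $\gamma+\gh<1$ we have $\psi(\iu u)=o(|u|)$, so the drift is zero.

Under \eqref{e:open}, formula \eqref{e:D} shows that $e^{x\min I}f(x)$ is $O(x)$ at infinity, and that its derivative is asymptotic to a positive multiple of $e^{-|\delta|x}$. If $f$ were completely monotone, the first fact would confine its Bernstein measure to $[\min I,\infty)$. Then $e^{x\min I}f(x)$ would be non-increasing, contradicting the second fact. The case $n\ge1$ follows by duality. \qed

\section{Two examples}\label{s:ex}

Both examples lie on the plane $\beta=1$, $\hat\beta=-\gamma-\gh$. There
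\begin{equation}\label{e:plane}
 \psi(z)=-\frac{\Gamma(\gamma-z)\Gamma(z-\gamma)}{\Gamma(-z)\Gamma(z-\gamma-\gh)},
\end{equation}
and for all $\gamma,\gh\in(0,1)$ the parameters lie in $\Cell_{0,1}$, with $\mu=1$. The pole at $\gamma$ is double. By Theorem~\ref{t:main} and duality, \eqref{e:plane} is a Laplace exponent whenever $\gamma\ge\gh$.

\subsection{A process with an elementary exponent}

For $\gamma=\gh=1/2$ we obtain the function mentioned in the introduction. Summing the residues gives
\[ \psi(z)=\frac{2z(z-1)}{2z-1}\tan\pi z,\qquad
 f(x)=\frac{e^{-x/2}}{4\pi}\Bigl(\frac1{\sinh^2(x/2)}+\log|e^x-1|\Bigr). \]
The process is unkilled and oscillates, and its factors are
\[ \kappa(\lambda)=\frac{\lambda+1}{\lambda+1/2}\,\frac{\Gamma(\lambda+1/2)}{\Gamma(\lambda)},\qquad
 \kh(\lambda)=\frac{\Gamma(\lambda+1/2)}{\Gamma(\lambda)}. \]
The density behaves like $xe^{-x/2}/(4\pi)$ at $+\infty$, which is impossible for a meromorphic process.

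\subsection{A logarithmic boundary}

The threshold in Theorem~\ref{t:main} is defined implicitly. The next result shows that no algebraic description is possible.

\begin{prop}
On the plane \eqref{e:plane}, the threshold satisfies
\[ \frac1{\gamma_*}=\frac1{\gh}+\log\frac1{\gh}+1+O(\gh),\qquad\gh\downarrow0. \]
Consequently, the set of parameters for which $\psi$ is a Laplace exponent is not semialgebraic.
\end{prop}

\begin{proof}
Here $r=r'=\gamma$ and
\[ h(\gamma+y)=\frac{\sin\pi y}{\pi y\,\Gamma(-\gamma-y)\Gamma(y-\gh)}. \]
With $w=e^{-x}$, formula \eqref{e:D} becomes
\[ \frac{e^{\gamma x}f(x)}{h(\gamma)}=\Psi(-\gh)-\Psi(-\gamma)-\log w+\frac{S(w)}{\gh},\qquad
 S(w)=\sum_{j\ge1}\frac{(1+\gamma)_j}{j\,(1-\gh)_{j-1}}\,w^j. \]
At $\gamma=\gamma_*$, the minimum over $w\in(0,1)$ is zero. We have $S(w)\ge w$, and $S(\gh)=\gh+O(\gh^2)$ uniformly in $\gamma\le\gh$. So the minimum of $-\log w+S(w)/\gh$ is $\log(1/\gh)+1+O(\gh)$. The expansion follows, since $\Psi(-\gamma)=1/\gamma+\Psi(1)+O(\gamma)$.

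If the set were semialgebraic, so would be the function $\gh\mapsto1/\gamma_*-1/\gh$, by the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR}. It would then have a Puiseux expansion at $0$, and could not be asymptotic to $\log(1/\gh)$.
\end{proof}

\section{Indices outside the unit interval}\label{s:other}

The last section of \cite{KPW} exhibits processes with $\gamma\in(1,2)$ and $\gh\in(-1,0)$, for which the sign of $\psi$ is reversed. We now consider $\eps\psi$, with $\eps=\pm1$, for all $\gamma,\gh\in\R\setminus\Z$.

We first remove cancellations. If $p+\ah=-N$ for an integer $N\ge0$, then
\[ \frac{\Gamma(p-z)}{\Gamma(\ah+z)}=(-1)^{N+1}\frac{\Gamma(1-\ah-z)}{\Gamma(1-p+z)}. \]
So, changing the sign if necessary, we may replace $(p,\ah)$ by $(1-\ah,1-p)$, whose sum is positive. The indices remain non-integers. We treat $(\ph,a)$ in the same way, and then pass to the dual if need be. There is thus no loss of generality in assuming that
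\begin{equation}\label{e:red}
 \text{no formal zero is a formal pole, and }\gamma\ge\gh.
\end{equation}

\begin{theorem}\label{t:other}
Let $\gamma,\gh\in\R\setminus\Z$, assume \eqref{e:red}, and put $k=\lfloor\gamma\rfloor$ and $\gamma_0=\gamma-k$. If $\eps\psi$ is a Laplace exponent, then
\[ k\ge0,\qquad\lfloor\gh\rfloor=-k,\qquad\eps=(-1)^k. \]
Suppose that these conditions hold. The case $k=0$ is settled by Theorem~\ref{t:main}. If $k\ge1$, then $\eps\psi$ is a Laplace exponent if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $-k\le a\le1-k$ and $\eta>1+\gamma_0$; and, if $k\ge2$, also $\eta<2+\gamma_0$.
\item $a\ah\ge0$ and $\gamma_0<\eta<1+\gamma_0$.
\item For some integer $m\ge1$, we have $a(\ah+m)\ge0$ and $\gamma_0<\eta+m<1+\gamma_0$; and, with $r'=1-\ph-m-k$, the function $y(x)=\eps e^{r'x}f(x)$ either has no critical point in $(0,\infty)$ or is non-negative at the smallest one.
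\end{enumerate}
Here $f$ is given by \eqref{e:res}, and $\eps f$ is the L\'evy density. In case (i), the ascending factor is $\kappa(\lambda)=\Gamma(p+\lambda)/\Gamma(a+k+\lambda)$. In cases (ii) and (iii), taking $m=0$ in the former, it is
\[ \kappa(\lambda)=\bigl(\lambda+a\vee(-\ah-m)\bigr)\frac{\Gamma(p+\lambda)}{\Gamma(a+1+\lambda)}\,
 \frac{\prod_{j=0}^{m-1}(\lambda-\ah-j)}{\prod_{j=0}^{m+k-1}(\lambda-\ph-j)}. \]
\end{theorem}

The factorisation given in the last section of \cite{KPW} is case (i) with $k=1$ and $\hat\beta=\beta$.

\begin{proof}
Suppose that $\eps\psi$ is a Laplace exponent. As $u\to\infty$,
\[ \psi(\iu u)\sim-u^{\gamma+\gh}e^{\iu\pi(\gh-\gamma)/2}, \]
while $\psi(\iu u)/u^2$ must have a finite real limit. Since $\gamma\notin\Z$, this forces $\gamma+\gh<2$, and Lemma~\ref{l:LK} applies. Let $\zeta$ be the larger of the two zeros in the gap.

Multiply $\Gamma(p+\lambda)/\Gamma(a+\lambda)$ by a real rational function to obtain a function $\kappa$, positive on $(0,\infty)$, such that $\kappa(-z)$ has a simple zero at $\zeta$, the same zeros and poles as $\psi$ on $(\zeta,\infty)$, and no others. Define $\kh$ by $\eps\psi(z)=-\kappa(-z)\kh(z)$. It has constant sign on $(0,\infty)$, and this sign is positive because $\eps\psi(z)>0>\kappa(-z)$ just to the right of $\zeta$.

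By Lemma~\ref{l:WH}, these are the Wiener--Hopf factors. Their growth exponents satisfy $\nu,\hat\nu\in[0,1]$, $\nu\in\gamma+\Z$ and $\nu+\hat\nu=\gamma+\gh$. Hence $\nu=\gamma_0$, $\lfloor\gh\rfloor=-k$ and $k\ge0$. Also $\gamma+\gh>0$, so \eqref{e:ci} and $\eps f\ge0$ give $\eps=(-1)^k$.

\medskip\noindent
\emph{The position of the origin.}
Let $k\ge1$. Each point $-\ah-m$ of $\hat Z$ now lies between the poles $r'-1$ and $r'$, where $r'=1-\ph-m-k$. So at most one of the two zeros in the gap belongs to $\hat Z$.

If both belong to $Z$, the gap has length greater than $1$, and can only be $(-\ph,p)$. The points of $Z$ below $p$ are $a,\dots,a+k$. Condition (i) says precisely that the gap contains the last two of these and no others, and that they enclose $0$.

Otherwise the two zeros are $a+n$ and $-\ah-m$ for some $n,m\ge0$. To the left of the gap lie $n$ points of $Z$ and $(n-k)^+$ points of $P$. To its right lie $m$ points of $\hat Z$ and $m+k$ points of $\hat P$. Therefore
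\[ \nu=\gamma-n+(n-k)^++m-(m+k)=\gamma_0-(n\wedge k), \]
and so $n=0$. The gap is then $(r'-1,r')$. It contains $a$ exactly when $\gamma_0<\eta+m<1+\gamma_0$, and the zeros enclose $0$ exactly when $a(\ah+m)\ge0$. In each case, the function $\kappa$ constructed above is the one in the statement.

\medskip\noindent
\emph{Existence in cases (i) and (ii).}
Two consecutive simple poles separated by one simple zero have residues of the same sign. We check that the poles are separated in this way.

In case (i), each interval $(p+j,p+j+1)$ contains one zero. The interval $(-\ph-j-1,-\ph-j)$ contains one point of $Z$ if $j\le k-2$, and one point of $\hat Z$ if $j\ge k-1$. In cases (ii) and (iii), the negative poles are separated by single points of $\hat Z$. In case (ii), the positive poles are $r',\dots,r'+k-1,p,p+1,\dots$, and they are separated by $a+1,a+2,\dots$.

By \eqref{e:ci}, it follows that $\eps f>0$ on $(-\infty,0)$ in all three cases, and on $(0,\infty)$ in the first two. It also follows that $\eps\psi\to+\infty$ at the left end of the gap. As the gap contains two zeros enclosing $0$, we have $\eps\psi(0)\le0$, and $\eps\psi\to+\infty$ at the right end. Lemma~\ref{l:LK} now settles (i) and (ii).

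\medskip\noindent
\emph{The test in case (iii).}
We use $w$, $\theta$ and $L$ as in Lemma~\ref{l:uni}. The recurrence \eqref{e:rec} holds with $\psi$ in place of $h$, so applying $L$ to \eqref{e:res} leaves only the residues of $-A(s)\psi(s)w^s$ in $(0,1]$. Since $p>r'$ and $A(p)=0$, only $r'$ contributes. Thus
\[ \eps Lf=A(r')y_0w^{r'},\qquad y_0=-\eps\Res_{s=r'}\psi(s)>0. \]
Introduce the positive constants
\[ b_1=p-r',\qquad b_2=1-\ah-r',\qquad b_3=r'+1-a,\qquad b_4=m+k-1, \]
which satisfy $b_1+b_2+b_3-b_4=2+\gamma+\gh$. Regarded as a function of $w$, $y$ solves
\[ (1-w)\theta^2y-[b_1+b_2+(b_3-b_4)w]\,\theta y+Vy=\Lambda, \]
where $V=b_1b_2+b_3b_4w>0$ and $\Lambda=b_1b_2y_0>0$. Following Sonin's method \cite[\S7.31]{Sze}, put
\[ E=(1-w)(\theta y)^2+Vy^2-2\Lambda y. \]
The differential equation gives
\[ \theta E=\bigl[2(b_1+b_2)(1-w)+(3+2\gamma+2\gh)w\bigr](\theta y)^2+b_3b_4wy^2\ge0. \]

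By \eqref{e:ci}, $\theta y>0$ near $w=1$. If $y$ has no critical point, it therefore increases from $y_0$ and is positive. Otherwise, let $w_*$ be its largest critical point, which corresponds to the smallest $x$. Then $y$ increases on $(w_*,1)$, so $\theta^2y\ge0$ at $w_*$, and hence $Vy\le\Lambda$ there.

If $y(w_*)\ge0$, we obtain $E(w_*)\le0$, and so $E\le0$ on $(0,w_*]$. But $E>0$ wherever $y<0$. Thus $y\ge0$ on all of $(0,1)$ if and only if $y(w_*)\ge0$, and Lemma~\ref{l:LK} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{t:main} and~\ref{t:other} decide whether $\pm\psi$ is a Laplace exponent for all real $\beta,\hat\beta$ and all non-integer $\gamma,\gh$. We have not treated integer $\gamma$ or $\gh$, for which one of the two gamma quotients is a rational function. In case (iii) of Theorem~\ref{t:other} we have a test at one point, but no monotonicity result like Lemma~\ref{l:mono}, and we have not described the shape of the resulting region. It would also be interesting to know whether the new processes arise, as the earlier ones do, from path transformations of stable processes.

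\end{document}
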